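# Noise Sensitivity and Storage Capacity: an Entropy Approach to Deep Committee Machines and General Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the storage capacity of tree-like multilayer networks with an arbitrary Boolean decoder, using the information carried by the local fields at each resolution in weight space. For committee machines with $L$ layers of majority gates of fan-in $k$, the bounds match up to a bounded shift of $L$, uniformly in $k$. The capacity per weight is of order $2^L$ until it reaches $\log k$, and then grows linearly in $L$ with an explicit slope. For a class of noise-sensitive decoders it is asymptotic to the binary logarithm of the total influence. The best monotone decoders achieve asymptotically one half of the Mitchison–Durbin bound.

---

The number of random associations that a neural network can memorize reflects how many distinguishable responses its weight space contains [1,2]. For tree-like networks with $K$ hidden units, Mitchison and Durbin counted internal representations and obtained an upper bound of $(1+o(1))\log_2K$ patterns per weight, whatever the decoder [3]. Following earlier replica calculations [4], Monasson and Zecchina studied the volumes of these representations. They predicted the capacities $\log_2K$ for the parity machine and $\frac{16}{\pi}\sqrt{\log K}$ for the committee machine [5]. Later work has treated other activation functions [6], lowered the rigorous bound for each committee size [7], and bounded the capacity at positive margin [8]. Variational formulas are now proved for a single perceptron [9]. To our knowledge, however, no result relates the growth of the capacity to a property of a general decoder, or gives its dependence on the depth of a committee machine.

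In this letter we obtain such results without replicas. We first prove a necessary condition and a sufficient condition for storage, valid for every decoder. Both compare the entropy needed to locate the weights at a given resolution with the information that the local fields carry at that resolution. We then evaluate these conditions through the response of the decoder to noise. This yields the capacity of a class of noise-sensitive decoders, of deep committee machines, and of the best monotone decoders. The two machines of [5] are special cases: the parity prediction is confirmed, whereas the one-layer committee machine has bounded capacity.

The network has $K$ perceptrons with disjoint receptive fields of size $n=N/K$. Their weights $J_\ell\in\mathbb R^n$ are unit vectors, and $\nu$ is the uniform probability measure on the product of spheres. Pattern $\mu$ consists of standard Gaussian vectors $\xi^\mu_\ell\in\mathbb R^n$ and an unbiased label $\sigma^\mu=\pm1$, all independent. (Ref. [5] uses binary inputs; its replica calculation is the same for Gaussian ones.) The local fields are $h^\mu_\ell=J_\ell\cdot\xi^\mu_\ell$, and the decoder is a non-constant function $f:\{\pm1\}^K\to\{\pm1\}$. For $P=\lfloor\alpha N\rfloor$ patterns, Gardner's volume is
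$$V_G=\nu\{J:\ f(\operatorname{sign}h^\mu)=\sigma^\mu\ \text{for all }\mu\le P\}.$$
With $N\to\infty$ at fixed $K$, let $\alpha_c^-$ be the supremum of the $\alpha$ for which $\Pr(V_G>0)\to1$. Let $\alpha_c^+$ be the infimum of those for which $\Pr(V_G>0)\to0$. Every statement about $\alpha_c$ below holds for both numbers.

We use two standard characteristics of the decoder [10], defined for uniform inputs. The total influence $I(f)$ is the mean number of inputs whose reversal changes the output. The noise stability is $\mathcal S_f(\rho)=\sum_A\hat f(A)^2\rho^{|A|}$, where the $\hat f(A)$ are the Fourier coefficients. It is the correlation of the outputs when each input is flipped independently with probability $(1-\rho)/2$. We call $f$ balanced if its mean is zero, and transitive if it is invariant under a transitive group of permutations of its inputs. Logarithms without a subscript are natural.

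Our first result concerns the committee machine of depth $L$ and odd fan-in $k\ge3$. Its decoder is the complete tree with $L$ layers of majority gates, so that $K=k^L$. One gate has total influence $I_k=k\,2^{1-k}\binom{k-1}{(k-1)/2}$. Define
$$\Lambda_0=1,\qquad \Lambda_{j+1}=\Lambda_j+\min(\Lambda_j,\log I_k),\tag{1}$$
and $\Lambda_j=0$ for $j<0$. *For every $\epsilon>0$ there is an integer $d$ such that, for all $k$ and $L$,*
$$(1-\epsilon)\,\Lambda_{L-d}\ \le\ \alpha_c\log2\ \le\ (1+\epsilon)\,\Lambda_{L+d}.\tag{2}$$
The sequence (1) doubles until it reaches $\log I_k$ and is arithmetic afterwards. Hence, beyond an absolute depth, $\alpha_c$ is within absolute constant factors of $\Lambda_L$. In particular it is of order $2^L$ when $k\to\infty$ at fixed $L$. Moreover,
$$\alpha_c\sim(L-\log_2\log k)\,\log_2I_k\qquad\text{whenever }L-\log_2\log k\to\infty.\tag{3}$$
For example, ternary gates give $\alpha_c\sim L\log_2(3/2)$. At $L=1$, (2) gives $\alpha_c\le C$ for all $K$, which rules out the $\sqrt{\log K}$ law.

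Our second result concerns general decoders. *For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $K\ge3$ and all $f$,*
$$\alpha_c\le(1+\epsilon)\log_2\max(I(f),1)+C_\epsilon\log\log K.\tag{4}$$
*Conversely, there are absolute constants $c,C>0$ such that, for balanced transitive $f$ and $T\ge1$,*
$$\mathcal S_f(1-e^{-T})\le c/T\quad\Longrightarrow\quad\alpha_c\ge T/\log2-C.\tag{5}$$
Consider a sequence of such decoders with $I=I(f)\to\infty$ and $\log\log K=o(\log I)$. If $\mathcal S_f(1-I^{-1+\epsilon})=o(1/\log I)$ for each $\epsilon\in(0,1)$, then (4) and (5) give
$$\alpha_c\sim\log_2I(f).\tag{6}$$
Finally, *as $K\to\infty$,*
$$\max_{f\ \mathrm{monotone}}\alpha_c=\left(\tfrac12+o(1)\right)\log_2K.\tag{7}$$

We now set up the two conditions from which these results follow. Let $\gamma$ be the law of an unbiased label $\sigma$ and an independent standard Gaussian vector $h\in\mathbb R^K$. Call a law $\pi$ of $(\sigma,h)$ *admissible* if it is carried by the closure of $\{f(\operatorname{sign}h)=\sigma\}$. For $q\in[0,1]^K$, let $\pi_q$ be the law obtained by replacing each $h_\ell$ with $\sqrt{q_\ell}\,h_\ell+\sqrt{1-q_\ell}\,z_\ell$, where the $z_\ell$ are independent standard Gaussians. With $D$ denoting relative entropy, put
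$$\Psi(q)=D(\pi_q\|\gamma),\qquad t(q)=-\tfrac12\log(1-q),\qquad s(q)=t(q)-\tfrac q2.$$
We call $t$ the resolution. *If $\alpha<\alpha_c^+$, some admissible $\pi$ satisfies*
$$\alpha\Psi(q)\le\frac1K\sum_\ell t(q_\ell)\qquad\text{for all }q\in[0,1)^K.\tag{8}$$
*Conversely, $\alpha_c^-\ge\alpha$ if some admissible $\pi$, with bounded density relative to $\gamma$, satisfies*
$$\alpha\Psi(q)\le\frac1K\sum_\ell s(q_\ell)\qquad\text{for all }q\in[0,1)^K.\tag{9}$$
The right-hand sides differ by less than $1/2$. The closest earlier results are the entropy outer bound and the second-moment inner bound of Montanari and Zhou for projections of Gaussian data [8]. Condition (9) is the condition for quiet planting [11] suggested by the replica-symmetric formula for generalized linear models [12]. We prove both statements directly.

To prove (8), take a subsequence along which $\Pr(V_G>0)$ stays bounded away from zero. Condition on this event and draw $J$ uniformly among the solutions. Consider the law of $(\sigma^\mu,h^\mu)$ for a uniformly random index $\mu$. These laws are tight, because $\sum_\mu(h_\ell^\mu)^2$ is at most the squared operator norm of the $\ell$-th data matrix, whose mean is $O(n)$. Let $\pi$ be a weak limit. It is admissible.

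Blur the weights by setting $v_\ell=\sqrt{q_\ell}\,J_\ell+\sqrt{(1-q_\ell)/n}\,z_\ell$, with $z_\ell$ now standard Gaussian in $\mathbb R^n$. Compare the joint law of the data and $v$ with a reference law under which the data are unconditioned and the $v_\ell$ are independent $\mathcal N(0,\mathrm{Id}/n)$ vectors. By the formula for Gaussian relative entropies and convexity, the relative entropy is at most $n\sum_\ell t(q_\ell)+O(1)$.

Under the reference law, the $P$ pairs $\big(\sigma^\mu,(\xi_\ell^\mu\cdot v_\ell/|v_\ell|)_\ell\big)$ are independent with law $\gamma$. By superadditivity and convexity, the true law of the pair with a random index is therefore within relative entropy $[n\sum_\ell t(q_\ell)+O(1)]/P$ of $\gamma$. This law converges to $\pi_q$, since $|v_\ell|$ and $|\xi^\mu_\ell|^2/n$ tend to one in probability. Lower semicontinuity of $D$ gives (8).

The sufficiency of (9) takes three steps. We show that a softened planted ensemble is close to the random one, deduce that almost all patterns can be stored, and then store the rest.

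For the first step, let $\phi\le M$ be the density of $\pi$, fix $\alpha'<\alpha$, and take $P=\lfloor\alpha'N\rfloor$. For small $\eta>0$ put $\tilde\phi=(1-\eta)\phi+\eta$, so that $\eta\le\tilde\phi\le M$. By convexity, the corresponding function $\tilde\Psi$ also satisfies (9). It is nondecreasing in each $q_\ell$ by data processing. It is continuous on $[0,1]^K$, because the blurred density $\tilde\phi_q$ is bounded and depends continuously on $q$ in $L^2(\gamma)$. Let $\omega$ be its modulus of continuity in the maximum norm.

In the planted ensemble, whose expectation we write $\mathbb E_*$, we draw $J^*$ from $\nu$. The patterns are then drawn independently, with density $\tilde\phi(\sigma,h(J^*))$ relative to their original law. We also observe $y_\ell=\sqrt{nr_\ell}\,J_\ell^*+z_\ell$, where $r_\ell\ge0$. The likelihood ratio for $m\le P$ patterns is
$$Z_m(r)=\int d\nu(J)\prod_{\mu\le m}\tilde\phi(\sigma^\mu,h^\mu(J))\prod_\ell e^{\sqrt{nr_\ell}\,y_\ell\cdot J_\ell-nr_\ell/2}.$$
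Put $F(m,r)=n^{-1}\mathbb E_*\log Z_m(r)$. We claim that
$$F(P,0)\to0.\tag{10}$$
The proof is a maximum principle, using the contact-point method of Mourrat [13].

We need three elementary facts. First, $\log Z_m(r)$ has variance $O(n)$ for bounded $r$. Indeed, rotation invariance lets us fix $J^*$; changing one pattern changes $\log Z_m$ by at most $\log(M/\eta)$, and $\log Z_m$ is $O(\sqrt n)$-Lipschitz in $z$.

Second, with $\psi(r)=\frac12[r-\log(1+r)]$,
$$F(m,r)\le\frac mn\log M+\sum_\ell\left[\psi(r_\ell)+\frac{r_\ell}n\right].\tag{11}$$
Only $m=0$ needs checking. The relative entropy of $y_\ell$ from $\mathcal N(0,\mathrm{Id})$ equals $n\psi(r_\ell)$ plus its relative entropy from $\mathcal N(0,(1+r_\ell)\mathrm{Id})$. The latter Gaussian is obtained by multiplying $J_\ell^*$ by the norm $\varrho$ of an independent $\mathcal N(0,\mathrm{Id}/n)$ vector. By convexity, the extra term is at most $\frac12nr_\ell\,\mathbb E(\varrho-1)^2\le r_\ell$.

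Third, let $J,J'$ be independent samples from the Gibbs measure $\langle\cdot\rangle_m$ of $Z_m(r)$. This measure is the posterior law of $J^*$, so $J^*,J,J'$ are exchangeable. Define
$$R_\ell=J_\ell\cdot J_\ell^*,\qquad X_\ell=\frac{z_\ell\cdot J_\ell}{2\sqrt{nr_\ell}}+R_\ell-\frac12,\qquad q_\ell=\mathbb E_*\langle R_\ell\rangle_m\in[0,1].$$
Gaussian integration by parts gives $\partial F/\partial r_\ell=\mathbb E_*\langle X_\ell\rangle_m=q_\ell/2$. With covariances taken under $\mathbb E_*\langle\cdot\rangle_m$, it also gives
$$\operatorname{Cov}(R_\ell,X_\ell)=\operatorname{Var}R_\ell-\tfrac12\operatorname{Cov}(R_\ell,J_\ell\cdot J'_\ell)\ge\tfrac12\operatorname{Var}R_\ell.$$
Hence $\operatorname{Var}R_\ell\le4\operatorname{Var}X_\ell$, as in [14].

Now fix $\epsilon>0$ and set $\kappa=\alpha K\omega(2\epsilon)+\epsilon$. With $\theta=m/(\alpha N)\le\alpha'/\alpha$, define for positive $r_\ell$
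$$G(\theta,r)=\kappa\theta+\sum_\ell\left[(1-\theta)\,\psi\!\left(\frac{r_\ell}{1-\theta}\right)+\epsilon(r_\ell-\log r_\ell)\right].$$
Writing $q'_\ell=r_\ell/(1-\theta+r_\ell)$, differentiation gives
$$\frac{\partial G}{\partial\theta}=\kappa+\sum_\ell s(q'_\ell),\qquad2\frac{\partial G}{\partial r_\ell}\le q_\ell'+2\epsilon.\tag{12}$$

Suppose that $\sup(F-G)>0$ for infinitely many $n$. We have $(1-\theta)\psi(r/(1-\theta))\ge\psi(r)$ and $r-\log r\ge r/2$. So (11) shows that, for large $n$, the supremum is attained at some $m\ge1$, with $r$ in a fixed compact subset of $(0,\infty)^K$. Pass to a subsequence along which $\theta$, $r$ and $q$ converge at this maximum. There the $r$-derivatives of $F$ and $G$ agree, so $q_\ell\le q'_\ell+2\epsilon$.

The overlaps concentrate at this point. For fixed small $\delta>0$, maximality gives
$$F(m,r\pm\delta e_\ell)-F(m,r)\le\pm\delta q_\ell/2+C\delta^2,$$
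with $C$ independent of $n$ and $\delta$. The same shift of $r_\ell$ changes the exponent in $Z_m$ by $\pm n\delta X_\ell+O(\delta^2\sqrt n\,|z_\ell|)$. By the variance bound on $\log Z_m$, with probability tending to one,
$$\left\langle e^{\pm n\delta(X_\ell-q_\ell/2)}\right\rangle_m\le e^{C'n\delta^2}.$$
Markov's inequality then makes the Gibbs probability of $|X_\ell-q_\ell/2|>2C'\delta$ exponentially small. Since $\delta$ is arbitrary and $|X_\ell|\le C(1+|z_\ell|/\sqrt n)$, we obtain $\operatorname{Var}X_\ell\to0$. Thus $R_\ell-q_\ell\to0$ in mean square. The same holds for $m-1$ patterns, because $\langle\cdot\rangle_{m-1}\le(M/\eta)\langle\cdot\rangle_m$ on nonnegative functions. By exchangeability it also holds for the overlap of any two samples from $\langle\cdot\rangle_{m-1}$.

Given the earlier observations, the $m$-th pattern has density $U=\langle\tilde\phi(\sigma^m,h^m(J))\rangle_{m-1}$. Therefore
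$$n[F(m,r)-F(m-1,r)]=\mathbb E[U\log U],$$
where on the right this pattern has its original law. The $j$-th moment of $U$ is the mean of a product of $j$ copies of $\tilde\phi$, evaluated at Gaussian fields whose covariances are the overlaps. This mean is continuous in the overlaps, as one sees by approximating $\tilde\phi$ in $L^1(\gamma)$ by bounded continuous functions. Thus the moments of $U$ converge to those of $\tilde\phi_q$. Since $\eta\le U\le M$, it follows that $\mathbb E[U\log U]\to\tilde\Psi(q)$.

By maximality, the increment of $F$ from $m-1$ to $m$ is at least that of $G$. Multiplying by $\alpha N$ and using (12) and (9), we find in the limit
$$\kappa+\sum_\ell s(q'_\ell)\le\alpha K\tilde\Psi(q)\le\alpha K\tilde\Psi(q')+\alpha K\omega(2\epsilon)\le\sum_\ell s(q_\ell')+\kappa-\epsilon.$$
This is a contradiction, so $F\le G$ for large $n$. Now $F$ is nonnegative and nondecreasing in $r$. Taking all $r_\ell=\epsilon$ and letting $\epsilon\to0$ proves (10).

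The second step returns to the original ensemble. Write $Z=Z_P(0)$. In the planted ensemble, (10) and the variance bound give $\log Z=o(n)$ in probability. Also $Z\ge1/2$ with planted probability at least $1/2$, since $Z$ is the likelihood ratio. The original probability of $Z\ge1/2$ is consequently at least $e^{-o(n)}$. The bounded-differences inequality then implies that $Z\ge e^{-o(n)}$ with original probability tending to one.

Expand $Z$ over the subsets $B$ of patterns:
$$Z=\sum_B\eta^{|B|}(1-\eta)^{P-|B|}Z^B,\qquad Z^B=\int d\nu\prod_{\mu\notin B}\phi(\sigma^\mu,h^\mu).$$
Each $Z^B$ has mean one. It is at most $M^PV^B$, where $V^B$ is the Gardner volume of the patterns outside $B$. Given $\delta>0$, choose $\eta=\delta/(2\alpha K)<1$. The terms with $|B|>\delta n$ then have exponentially small total mean, and are negligible by Markov's inequality. Hence, with probability tending to one,
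$$V^B\ge e^{-an}\quad\text{for some }B\text{ with }|B|\le\delta n,\qquad a=\alpha K\log M+1.\tag{13}$$
The constant $a$ does not depend on $\delta$.

The third step restores the patterns of $B$ by an argument that goes back to Talagrand [15]. Let $S$ be any set of weights with $\nu(S)\ge e^{-(a+1)n}$. Fix $\ell$, and let $\zeta$ be the fraction of $S$ on which $J_\ell\cdot\xi>0$, for a fresh Gaussian vector $\xi$. Choose $b=b(a)>0$ so that a spherical cap of Euclidean radius $b$ has measure at most $e^{-(a+4)n}$.

For $2\le x\le n$, draw $j=\lfloor e^x/2\rfloor$ independent points from $S$. Their $\ell$-th components are pairwise $b$-separated, except with probability $j^2e^{-3n}\le e^{-n}$. When they are separated, Sudakov's inequality bounds the mean of their largest field below by $cb\sqrt{\log j}$. By Gaussian concentration, all their fields are then nonpositive with probability at most $j^{-c^2b^2/2}$. On the other hand, if $\zeta\le e^{-x}$, all the fields are nonpositive with conditional probability at least $1/2$. Thus
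$$\Pr(\zeta\le e^{-x})\le2\left(j^{-c^2b^2/2}+e^{-n}\right).$$
It follows that $\mathbb E\exp[c_1\min(n,-\log\zeta)]\le C_1$, where $c_1>0$ and $C_1\ge1$ depend only on $a$.

Fix $B$ with $|B|\le\delta n$. Condition on the labels and on the patterns outside $B$, and suppose that $V^B\ge e^{-an}$. Assign to each $\mu\in B$ an internal representation with the correct output, and impose the resulting $K|B|$ half-space constraints one at a time. Each involves a fresh Gaussian vector. The last estimate applies until the accumulated loss of log-volume reaches $n$, so this happens with probability at most $e^{-c_1n}C_1^{K\delta n}$. For small enough $\delta$, the bound still tends to zero after summing over all $B$. Together with (13), this gives $V_G>0$ with probability tending to one. Since $\alpha'<\alpha$ was arbitrary, (9) is sufficient.

Symmetry reduces (9) to a scalar condition. If $\phi$ is invariant under a transitive group of permutations of the hidden units, then
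$$\Psi(q)\le\frac1K\sum_\ell\Psi(q_\ell,\dots,q_\ell).\tag{14}$$
The proof follows that of Shearer's inequality [16]. Let $0=a_0<a_1<\dots<a_j=1$ include all the $q_\ell$. Under $\gamma$, write $h_\ell$ as a sum of independent Gaussian increments, indexed by $(\ell,i)$, with variances $a_i-a_{i-1}$. Reweight their joint law with $\sigma$ by $\phi$. Then $\Psi(q)$ is the relative entropy of $\sigma$ together with the increments for which $a_i\le q_\ell$.

Order the increments by $i$ and then by $\ell$. Let $c_{\ell i}$ be the conditional relative entropy of increment $(\ell,i)$, given $\sigma$ and all earlier increments. Against a product reference law, further conditioning can only increase a conditional relative entropy. The chain rule therefore gives
$$\Psi(q)-\Psi(0)\le\sum_{(\ell,i):\,a_i\le q_\ell}c_{\ell i},\qquad\sum_\ell c_{\ell i}=\Psi(a_i,\dots,a_i)-\Psi(a_{i-1},\dots,a_{i-1}).$$
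Averaging the inequality over the images of $q$ under the group yields (14).

From now on all the $q_\ell$ equal $q=1-e^{-2t}$, and we use $t$ as the variable. Constants $c,C$ are absolute unless stated otherwise. For a bounded, invariant, admissible density $\phi$, put $\chi(t)=\|\phi_q-1\|_2^2$. Jensen's inequality gives $\Psi\le\min(\chi,\log\|\phi\|_2^2)$. The Hermite expansion shows that $\chi$ is a power series in $q$ with nonnegative coefficients. *Suppose that this series has no constant or linear term, and that for some $t_*\ge1$*
$$\alpha\log\|\phi\|_2^2\le t_*-\tfrac12,\qquad\alpha\chi(t)\le t/6\quad\text{for }1\le t\le t_*.\tag{15}$$
*Then $\alpha_c^-\ge\alpha$.* For $t\ge1$, the condition $\alpha\Psi\le s$ follows from $s\ge t-\frac12\ge t/2$. For $t\le1$, we have $\alpha\chi\le q^2/[6(1-e^{-2})^2]\le q^2/4\le s$.

The natural density $1+\sigma f$ has a linear term whenever $f$ is monotone, so we correct it. Let $g$ be a balanced transitive function of $K'\ge100$ bits $\tau_\ell$, with $\lambda^2=\sum_\ell\hat g(\{\ell\})^2\le10^{-4}$. Put $\bar\tau=\sum_\ell\tau_\ell/\sqrt{K'}$ and, with $\operatorname{sign}0=0$,
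$$\varphi(\sigma,\tau)=c_\sigma(1+\sigma g)(1-b_\sigma\operatorname{sign}\bar\tau),\qquad b_\sigma=\frac{\mathbb E[(1+\sigma g)\bar\tau]}{\mathbb E[(1+\sigma g)|\bar\tau|]},\tag{16}$$
where $c_\sigma$ makes the mean over $\tau$ equal to one. The numerator of $b_\sigma$ is at most $\lambda$ in absolute value. The denominator is at least $0.06$, because $\Pr(|\bar\tau|\le0.1)\le0.2$. So $|b_\sigma|\le17\lambda$, and $\varphi$ is a nonnegative invariant density supported on $\{g=\sigma\}$.

The choice of $b_\sigma$ makes $\mathbb E_\tau[\varphi\bar\tau]=0$. By transitivity, all first-order Fourier coefficients of $\varphi(\sigma,\cdot)$ vanish. Conditionally on $g=\sigma$, the last factor of (16) has mean at least $1-|b_\sigma|$ and variance at most $b_\sigma^2$. Hence
$$\|\varphi-1-\sigma g\|_\infty\le C\lambda,\qquad2\le\|\varphi\|_2^2\le\min(3,\,2+C\lambda^2).\tag{17}$$
We shall also use the fact that two Gaussian fields of correlation $q$ have opposite signs with probability
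$$p_0(t)=\pi^{-1}\arccos q\ge e^{-t-1}.\tag{18}$$

We can now prove (5), and may assume $T\ge2$. Since $\mathcal S_f(\rho)\ge\rho^K$ and $\mathcal S_f(\rho)\ge\lambda^2\rho$, a small enough $c$ forces $K\ge100$ and $\lambda^2\le2c/T\le10^{-4}$. Take $g=f$ in (16) and $\phi=\varphi(\sigma,\operatorname{sign}h)$. For $t\le t_*=T-1$, (17) and (18) give
$$\chi(t)\le2\mathcal S_f(1-e^{-T})+C\lambda^2\le C'c/T.$$
If $c$ is small, (15) therefore holds with $\alpha=(T-\frac32)/\log\|\varphi\|_2^2$. By (17), this is at least $T/\log2-C$.

For the upper bounds, fix $\alpha<\alpha_c^+$ and take $\pi$ from (8). Starting from $(\sigma,h)$ with law $\pi$, add Gaussian noise successively to obtain fields $Y_t$ at decreasing resolutions $t$. Call their joint law $Q$, and call $W$ the law of the same construction started from $\gamma$. Write $\tau_t=\operatorname{sign}Y_t$.

For $t<t'$, the step from $Y_{t'}$ to $Y_t$ is the same under both laws. Hence $(\sigma,Y_t,Y_{t'})$ has relative entropy $\Psi(t')\le t'/\alpha$. For events $E$ and functions $u$ of these variables, the variational formula for relative entropy gives
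$$Q(E)\le\frac{t'/\alpha+1}{\log(1/W(E))},\qquad\mathbb E_Q\,u\le\frac{t'}\alpha+\log\mathbb E_We^u.\tag{19}$$
Under $W$, the vector $\tau_t$ differs from the uniform vector $\tau_{t'}$ by independent flips, of probability at most $\pi^{-1}\arcsin e^{-t}\le e^{-t}/2$.

At high resolution the blurred fields still give the right output:
$$Q\big(f(\tau_T)\ne\sigma\big)\le4/\alpha+5/T\qquad\text{for }T\ge4\log K.\tag{20}$$
Indeed, the event $\min_\ell|Y_{T,\ell}|\le e^{-T/2}$ has $W$-probability at most $e^{-T/4}$. By (19), its $Q$-probability is at most $4/\alpha+4/T$. The noise $e^{-T}z_\ell$ contained in $Y_T$ exceeds $e^{-T/2}$ in modulus for some $\ell$ with probability at most $Ke^{-T}\le1/T$. Outside these two events, $h$ lies in the open orthant of $\tau_T$, and admissibility gives $f(\tau_T)=\sigma$.

It remains to carry (20) down to a low resolution $t_0$. Suppose that an event depending on $(\sigma,Y_{t_0})$ has $Q$-probability at least $1-\delta$ and $W$-probability at most $\frac12+\delta$. Data processing then gives
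$$t_0/\alpha\ge\Psi(t_0)\ge\log2-o_\delta(1),\tag{21}$$
where $o_\delta(1)$ depends only on $\delta$ and vanishes with it.

To prove (4), put $I=\max(I(f),1)$ and fix a small $\delta$. We may assume that $\alpha\ge\log I$ and $\alpha\ge C_\delta\log\log K$, with $C_\delta$ large. Let $t_i=\log I+2^i\delta\alpha$ for $0\le i\le j=\lceil\log_2(4\log K)\rceil$, so that $t_j\ge4\log K$.

Independent flips of probability $p$ change $f$ with probability at most $pI$. Thus $f(\tau_{t_i})\ne f(\tau_{t_{i+1}})$ has $W$-probability at most $e^{-2^i\delta\alpha}$. By (19), its $Q$-probability is at most $(2+2^{i+1}\delta)/(2^i\delta\alpha)$. Summing over $i<j$ and adding (20) gives
$$Q\big(f(\tau_{t_0})\ne\sigma\big)\le\frac9{\delta\alpha}+\frac{2j+4}\alpha\le\delta.$$
The event $f(\tau_{t_0})=\sigma$ has $W$-probability $1/2$. So (21) gives $\alpha[\log2-o_\delta(1)]\le\log I+\delta\alpha$, which proves (4).

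Deep committee machines require a closer look at how noise passes through one gate. Let $\mathrm{NS}_k(p)$ be the probability that a majority of $k$ bits changes under independent flips of probability $p\le1/2$. Then
$$c\min(I_kp,\sqrt p)\le\mathrm{NS}_k(p)\le\min(I_kp,C\sqrt p).\tag{22}$$
The bound $I_kp$ is the influence bound just used. The bound $C\sqrt p$ is Peres's theorem, which holds for every weighted majority [17].

For the lower bound, let $A$ be the sum of the flipped bits and $A'$ the sum of the others. The majority changes exactly when $|A'|<|A|$. Given the flipped set and $A$, this event consists of the $|A|$ most likely values of $A'$. At most $3\sqrt k$ values carry probability $3/4$, by Chebyshev's inequality. The conditional probability is therefore at least $\frac14\min(1,|A|/\sqrt k)$. Next, $\mathbb EA^2=kp$ and $\mathbb EA^4\le kp+3(kp)^2$. By the Paley–Zygmund inequality, $|A|\ge\max(1,\sqrt{kp/2})$ with probability at least $kp/[4(1+3kp)]$. These two estimates and $I_k\le\sqrt k$ give (22).

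Let $p_j$ be the probability that a subtree of height $j$ changes, so that $p_{j+1}=\mathrm{NS}_k(p_j)$. Put $u_j=-\log p_j$ and $\beta=\log I_k$. Up to bounded errors, (22) says that $u_j$ evolves by the map
$$\mathcal R(u)=\max(u-\beta,\,u/2).$$
This is the origin of (1), since $\mathcal R(\Lambda_{j+1})=\Lambda_j$. Note also that $\Lambda_j\ge1+j\log(3/2)$ for every $k$.

We now prove the upper bound in (2). Take $d$ large and set $t_i=2^i\Lambda_{L+d}$. We may assume $\alpha\ge t_0$. Let $j$ be the first index with $t_j\ge4L\log k$. Since $t_0\ge L\log(3/2)$, we have $j\le C\sqrt k$.

Compare $\tau_{t_i}$ with $\tau_{t_{i+1}}$ under $W$, so that $u_0\ge t_i$. By (22), there is an absolute $C_0\ge0$ for which $v_l=u_l+2C_0$ satisfies $v_{l+1}\ge\mathcal R(v_l)$. Since $\mathcal R(2^iv)\ge2^i\mathcal R(v)$, we get $u_{L-1}\ge2^i\Lambda_{d+1}-2C_0$. For large $d$, each input of the top gate therefore flips with probability at most $e^{-U_i}$, where $U_i=2^{i-1}\Lambda_d$.

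Let $H_i$ be the sum of these $k$ inputs at resolution $t_i$, divided by $\sqrt k$. Under $W$ their increments are independent and symmetric, so
$$\mathbb E_We^{x|H_{i+1}-H_i|}\le2\exp\left(2x^2e^{-U_i}e^{2x/\sqrt k}\right).$$
For $x=\min(e^{U_i/4},\,U_i\sqrt k/4)$, the right-hand side is at most $e^3$. The second inequality in (19) now gives
$$\mathbb E_Q|H_j-H_0|\le\sum_{i<j}(2^{i+1}+3)\left(e^{-U_i/4}+\frac4{U_i\sqrt k}\right)\le\frac C{\Lambda_d}.$$
By (20), $\sigma H_j>0$ except with $Q$-probability at most $9/\Lambda_d$.

Put $\delta=\Lambda_d^{-1/2}$. The event $\sigma H_0>-\delta$ then has $Q$-probability at least $1-C\delta$. Its $W$-probability is at most $\frac12+\delta$, because $\sqrt kH_0$ takes odd values, each with probability at most $1/\sqrt k$. Equation (21) gives $\alpha\log2\le(1+\epsilon)\Lambda_{L+d}$ for large $d$, uniformly in $k$ and $L$.

For the lower bound in (2), fix $\epsilon\le1/2$ and start the noise recursion from $p_0(t)$ in (18). Write $\rho_j=1-2p_j$. A majority gate has first-order Fourier weight $w_k=I_k^2/k$. We have $w_3=3/4$, $w_5=45/64$ and $w_{k+2}/w_k=k(k+2)/(k+1)^2<1$. Its other Fourier coefficients have order at least three, so
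$$\rho_{j+1}\le w_k\rho_j+(1-w_k)\rho_j^3\le(3\rho_j+\rho_j^3)/4.\tag{23}$$
We claim that there is an integer $d_2$, depending only on $\epsilon$, such that
$$t\le(1-\epsilon)\Lambda_j+1\quad\Longrightarrow\quad\rho_{j+d_2}(t)\le1/20.\tag{24}$$

By (18), the hypothesis gives $u_0\le(1-\epsilon)\Lambda_j+2$. By (22), $u_{l+1}\le\mathcal R(u_l)+C_2$ for an absolute $C_2\ge1$. If $\epsilon\beta\ge C_2$, then $v_l=u_l-2C_2$ satisfies
$$v_{l+1}\le\max\big(v_l-(1-\epsilon)\beta,\ v_l/2\big).$$
Induction gives $v_l\le(1-\epsilon)\Lambda_{j-l}$, and so $u_j\le1+2C_2$.

Only finitely many $k$ have $\epsilon\beta<C_2$. For these, $\mathrm{NS}_k'(0)=I_k$ provides a $p_*(\epsilon)>0$ such that $\mathrm{NS}_k(p)\ge I_k^{1-\epsilon}p$ for $p\le p_*$. The sequence $p_l$ is nondecreasing by (23), and $\Lambda_j\le1+j\beta$. Hence $p_j\ge\min(p_*,e^{-3})$. In both cases $\rho_j$ is bounded away from one in terms of $\epsilon$ alone. A bounded number of iterations of (23) then proves (24).

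Once $\rho_l\le1/20$, each further layer multiplies $\rho_l^2$ by at most $(w_k+1/400)^2$. This factor is below $1/2$ for $k\ge5$, and below $1/(1+\log\frac32)$ for $k=3$. In either case it is at most every ratio $\Lambda_j/\Lambda_{j+1}$.

Let $g$ be the function computed by the top $d_1$ layers, for which $\lambda^2=w_k^{d_1}\le(3/4)^{d_1}$. Choose $d_1$, depending only on $\epsilon$, so that (16) applies and $\log\|\varphi\|_2^2\le(1+\epsilon)\log2$. Set $d=d_1+d_2$; for $L<d$ there is nothing to prove. Let $\phi$ be $\varphi$ evaluated on the outputs of the subtrees of height $L-d_1$. This density is admissible, and invariant under the automorphisms of the tree. Since $\varphi$ has no first-order coefficients, $\chi(t)\le3\rho_{L-d_1}(t)^2$. In particular $\chi=O(q^2)$.

Take $t_*=(1-\epsilon)\Lambda_{L-d}+1$. Given $1\le t\le t_*$, let $j\le L-d$ be the least nonnegative index satisfying the hypothesis of (24). Minimality gives $\Lambda_j\le4t$. Applying (24) and then the remaining $L-d-j$ layers, we find
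$$\chi(t)\le\frac3{400}\,\frac{\Lambda_j}{\Lambda_{L-d}}\le\frac{3t}{100\,\Lambda_{L-d}}.$$
Thus (15) holds with $\alpha=(1-\epsilon)\Lambda_{L-d}/\log\|\varphi\|_2^2$, and $\alpha_c\log2\ge(1-2\epsilon)\Lambda_{L-d}$. Renaming $\epsilon$ and taking the larger of the two values of $d$ completes the proof of (2). Equation (3) follows, because $\Lambda_L=(L-\log_2\log k+O(1))\log I_k$ for $L\ge\log_2\log k$.

To obtain (7), recall that a monotone decoder has $I(f)=\sum_\ell\hat f(\{\ell\})\le\sqrt K$. The upper bound is then a consequence of (4). For the lower bound, take $L=\lfloor\sqrt{\log K}\rfloor$ and let $k$ be the largest odd integer not exceeding $K^{1/L}$. Then $k^L/K\to1$, so ignoring the remaining hidden units changes the capacity by a factor $1-o(1)$. Since $\log I_k\sim\frac12\log k$ and $\log\log k=o(L)$, equation (3) gives $\alpha_c\sim\frac12\log_2K$.

Equation (6) also covers networks that combine the two decoders of [5]. The parity of $m$ committees of size $k$ has $I=mI_k$ and $\mathcal S_f(1-2p)=(1-2\,\mathrm{NS}_k(p))^m$. If $k\le m^2$, then (22) gives $\mathcal S_f(1-I^{-1+\epsilon})\le\exp(-cI^{\epsilon/2})$. Hence $\alpha_c\sim\log_2(m\sqrt k)$ as $m\to\infty$. The case $k=1$ is the parity machine.

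These results indicate the range of validity of the vanishing-entropy criterion of [5]. That criterion probes the size of a single internal representation, which corresponds to the resolution $t\simeq\log K$. This is the decisive resolution for the parity machine. For the committee machine, (8) already fails at a resolution of order $\Lambda_L$, which can be far smaller. Two questions remain open in our treatment. Equation (2) determines the capacity only up to constant factors when $L-\log_2\log k$ stays bounded above, and we have not extended the proofs to binary inputs.

---

[1] T. M. Cover, IEEE Trans. Electron. Comput. **14**, 326 (1965).

[2] E. Gardner, J. Phys. A **21**, 257 (1988).

[3] G. J. Mitchison and R. M. Durbin, Biol. Cybern. **60**, 345 (1989).

[4] E. Barkai, D. Hansel and I. Kanter, Phys. Rev. Lett. **65**, 2312 (1990); E. Barkai, D. Hansel and H. Sompolinsky, Phys. Rev. A **45**, 4146 (1992); A. Engel et al., Phys. Rev. A **45**, 7590 (1992).

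[5] R. Monasson and R. Zecchina, Phys. Rev. Lett. **75**, 2432 (1995); see also arXiv:cond-mat/9601122.

[6] J. A. Zavatone-Veth and C. Pehlevan, arXiv:2007.11136; B. L. Annesi, E. M. Malatesta and F. Zamponi, arXiv:2410.06717.

[7] M. Stojnic, arXiv:2312.08244 and arXiv:2312.08257.

[8] A. Montanari and K. Zhou, arXiv:2206.06526.

[9] OpenAI, *The free energy of the spherical random perceptron*, preprint (2026); H.-B. Chen and J.-C. Mourrat, arXiv:2611.20870, and references therein.

[10] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014). On noise sensitivity, including that of iterated majority, see I. Benjamini, G. Kalai and O. Schramm, Publ. Math. IHÉS **90**, 5 (1999); E. Mossel and R. O'Donnell, Random Struct. Algorithms **23**, 333 (2003).

[11] D. Achlioptas and A. Coja-Oghlan, Proc. FOCS (2008); F. Krzakala and L. Zdeborová, Phys. Rev. Lett. **102**, 238701 (2009).

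[12] J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, Proc. Natl. Acad. Sci. USA **116**, 5451 (2019); B. Aubin et al., arXiv:1806.05451.

[13] T. Dominguez and J.-C. Mourrat, *Statistical Mechanics of Mean-Field Disordered Systems: a Hamilton–Jacobi Approach* (EMS Press, 2024).

[14] J. Barbier and N. Macris, Probab. Theory Relat. Fields **174**, 1133 (2019).

[15] M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. II (Springer, 2011). Related estimates are used by C. Xu, arXiv:1905.05978, and by S. Nakajima and N. Sun, Proc. SODA (2023).

[16] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).

[17] Y. Peres, *Noise stability of weighted majority*, arXiv:math/0412377.
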